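\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\mathcal E}
\newcommand{\h}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\stackrel{*}{\longrightarrow}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}
\title[Limit distribution of Riesz energy minimizers]{Limit distribution of Riesz energy minimizers\\ on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

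\begin{abstract}
Let $A$ be a self-similar set of dimension $d$ with the open set condition. We prove that if $A$ is totally disconnected, then for every $s>d$ the full sequence of minimizers of the discrete Riesz $s$-energy is equidistributed with respect to Hausdorff measure, even when the normalized energy has no limit. For $d<s<d+1$ this holds with no topological assumption. Both statements follow from an asymptotic strict convexity of the energy on general $d$-regular sets. Some restriction on $s$ is necessary for connected sets: for every large $s$ we construct a connected self-similar set on which minimizers separate into two phases of different densities.
\end{abstract}
\maketitle

\section{Introduction}

The Riesz $s$-energy of a finite set $X\subset\R^p$, and the minimal $N$-point energy of an infinite compact set $A\subset \R^p$, are
\[
E_s(X):=\sum_{\substack{x,y\in X\\ x\ne y}}|x-y|^{-s},\qquad
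\e_s(A,N):=\min\{E_s(\omega_N):\omega_N\subset A,\ \#\omega_N=N\}.
\]
A basic problem is to find how minimizers are distributed as $N\to\infty$. When $s$ is smaller than $d=\dim_H A$, they converge to the equilibrium measure of potential theory. When $s>d$ there is no equilibrium measure. For sufficiently regular rectifiable sets the answer is then given by the Poppy-seed bagel theorem: the ratio
\begin{equation}\label{eq:ratio}
\e_s(A,N)/N^{1+s/d}
\end{equation}
converges, and minimizers are equidistributed with respect to the Hausdorff measure $\h_d$. The second conclusion is derived from the first.

On fractals the first conclusion fails. Already for the ternary Cantor set and large $s$, the ratio \eqref{eq:ratio} oscillates \cite{BHS07,RV}. Reznikov and Vlasiuk \cite{RV} raised the problem of describing the weak$^*$ cluster points of minimizers on non-rectifiable sets. For self-similar sets, equidistribution has been known along those subsequences on which \eqref{eq:ratio} tends to its lower limit \cite{Bor,RV}.

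We solve this problem for all the self-similar sets considered in \cite{RV} and all $s>d$: the only cluster point is the normalized Hausdorff measure. The proof uses no asymptotic formula for the energy. We show instead that if two configurations have different macroscopic distributions, then exchanging their points on a suitable finely divided set lowers their total energy by a fixed multiple of $N^{1+s/d}$. The gain comes from the tail of the kernel, and it must exceed a loss along the boundary of that set. On totally disconnected self-similar sets there is no loss, and on any $d$-regular set the gain wins for $s<d+1$. We also show by an example that on a connected self-similar set equidistribution can fail.

Section~\ref{sec:prereq} fixes the terminology, and Section~\ref{sec:prior} reviews earlier work. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

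\section{Self-similarity, regularity, and cuts}\label{sec:prereq}

We write $B(x,r)$ for an open ball and $[X]$ for the counting measure of a finite set $X$. A compact set $A\subset\R^p$ with more than one point is \emph{$d$-regular}, $d>0$, if
\[
C^{-1}r^d\le \h_d(A\cap B(x,r))\le Cr^d,\qquad x\in A,\quad 0<r\le\diam A .
\]
For such a set, $\mu:=\h_d(A\cap\cdot)/\h_d(A)$. If $s>d$, then $\e_s(A,N)$ has order $N^{1+s/d}$ \cite[Proposition 5.3]{RV}. A sequence of $N$-point sets $\omega_N\subset A$ is \emph{asymptotically optimal} if
\[
E_s(\omega_N)=\e_s(A,N)+o(N^{1+s/d}).
\]
Its \emph{cluster points} are the weak$^*$ cluster points of $\nu_N:=[\omega_N]/N$. Here and below, $N$ may run over any infinite set of integers.

A nonempty compact set $A$ is \emph{self-similar} if $A=\bigcup_{m=1}^M\psi_m(A)$ for similitudes $\psi_m$ with ratios $r_m\in(0,1)$, $M\ge2$. The \emph{open set condition} (OSC) requires a nonempty bounded open set $V$ whose images $\psi_m(V)$ are disjoint subsets of $V$. We allow the pieces $\psi_m(A)$ to touch. If they are disjoint, as in \cite{RV}, we call $A$ \emph{separated}. Separated sets satisfy the OSC and are totally disconnected.

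For a word $w=m_1\dots m_l$ put $\psi_w=\psi_{m_1}\circ\dots\circ\psi_{m_l}$, $r_w=r_{m_1}\cdots r_{m_l}$, and $A_w=\psi_w(A)$. Assume the OSC. By \cite{Hut}, $A$ is $d$-regular, where $\sum r_m^d=1$, and distinct pieces $A_w$ of the same generation intersect in $\mu$-null sets. Also, $\mu$ is the image, under the coding map $\pi:\{1,\dots,M\}^{\mathbb N}\to A$, of the product measure with weights $r_m^d$. By \cite{Sch}, we may and do choose $V$ to meet $A$. Then
\begin{equation}\label{eq:V}
A\cap\psi_w(V)=\psi_w(A\cap V),\qquad \mu\big(A_w\setminus\psi_w(V)\big)=0 .
\end{equation}
The first identity follows from $A\subset\overline V$. For the second, $V$ contains some $A_v$, and almost every code contains $v$ as a subword, so $\mu(V)=1$.

The next definition measures how cheaply $A$ can be divided into two well-mixed parts. For $S\subset A$, let $u_S(x)$ be the distance from $x\in A$ to that one of the sets $S$, $A\setminus S$ which does not contain $x$. This function is $1$-Lipschitz.

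\begin{definition}
A $d$-regular set $A$ has \emph{cuts of order $\beta>0$} if there are $c,C>0$ such that for every sufficiently small $\ell>0$ some Borel set $S\subset A$ satisfies
\begin{align}
\min\{\mu(B(x,\ell)\cap S),\ \mu(B(x,\ell)\setminus S)\}&\ge c\ell^d, && x\in A,\label{eq:mix}\\
\mu\{u_S<t\ell\}&\le Ct^\beta, && t>0.\label{eq:thin}
\end{align}
The supremum of such $\beta$ is denoted by $\beta(A)$.
\end{definition}

\begin{proposition}\label{prop:beta}
Let $A$ be a compact $d$-regular set.
\begin{enumerate}
\item We always have $\beta(A)\ge1$.
\item If $d<1$, or if $A$ is a totally disconnected self-similar set with the OSC, then $\beta(A)=\infty$.
\item If $A$ is the Sierpi\'nski gasket, then $\beta(A)\ge d$.
\end{enumerate}
\end{proposition}

\section{Overview of prior results}\label{sec:prior}

Recall that a set is $d$-rectifiable if it is a Lipschitz image of a compact subset of $\R^d$. For such sets the Poppy-seed bagel theorem reads as follows.

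\begin{thm}[\cite{HS,BHS08}]
Let $A$ be $d$-rectifiable, $\h_d(A)>0$, and $s>d$. Then \eqref{eq:ratio} converges to $C_{s,d}\h_d(A)^{-s/d}$, with $C_{s,d}$ independent of $A$, and every asymptotically optimal sequence converges weak$^*$ to the normalized measure $\h_d$ on $A$.
\end{thm}

Suppose now that $A$ is a separated self-similar set whose ratios are integer powers of one number. Then \eqref{eq:ratio} has no limit for large $s$. This is proved in \cite{BHS07} for equal ratios, with an explicit range of $s$ for some of these sets in \cite{RV}, and in general by Anderson and Reznikov \cite{AR}. For equal ratios and any $s>d$, it follows from \cite[Theorem 4.3]{RV} that the limit
\begin{equation}\label{eq:profile}
\mathcal F(t):=\lim_{k\to\infty}M^{-k(1+s/d)}\,\e_s(A,\lceil tM^k\rceil),\qquad t>0,
\end{equation}
exists. The closest earlier result on the distribution of the points is due to Borodachov; a shorter proof for separated sets is given in \cite{RV}.

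\begin{thm}[\cite{Bor}]\label{thm:bor}
Let $A$ be self-similar with the OSC, and $s>d$. If, along a sequence of $N$, the ratio $E_s(\omega_N)/N^{1+s/d}$ tends to the lower limit of \eqref{eq:ratio}, then $\nu_N\weakto\mu$ along this sequence.
\end{thm}

When \eqref{eq:ratio} oscillates, Theorem~\ref{thm:bor} gives no information about the other values of $N$, and two examples suggest that equidistribution might fail there. First, Calef \cite{Cal} showed that minimizers need not converge on a union of two different regular sets. Second, best-packing configurations, which correspond to $s=\infty$, need not be equidistributed on the ternary Cantor set. Indeed, among $3\cdot2^{k-1}$ points, two lie in the same interval of generation $k$, so the separation is at most $3^{-k}$. This value is attained by taking both endpoints of each such interval in $[0,1/3]$ and one endpoint of each in $[2/3,1]$. Two thirds of the points then lie in the left half.

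Our method has a precedent in statistical mechanics. The principle that a repulsive power-law tail prevents the coexistence of phases of different densities goes back to van Enter \cite{vE} and to Spivak and Kivelson \cite{SK}. Biskup, Chayes, and Kivelson \cite{BCK} proved that Ising models on $\Z^d$ with such a tail have no spontaneous magnetization for $d<s\le d+1$, and that magnetization can occur for $s>d+1$, $d\ge 2$. Their proof also compares the interaction across an interface with a surface cost. It uses translation invariance and spin-flip symmetry, neither of which is available here.

\section{Main results}\label{sec:main}

Our first theorem extends the conclusion of Theorem~\ref{thm:bor} to all values of $N$.

\begin{theorem}\label{thm:equi}
Let $A$ be a self-similar set of dimension $d$ with the OSC, and let $d<s<d+\beta(A)$. Then every asymptotically optimal sequence satisfies
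\[
\nu_N\weakto\frac{\h_d(A\cap\cdot)}{\h_d(A)} .
\]
In particular, this holds
\begin{enumerate}
\item for every $s>d$, if $A$ is totally disconnected (for instance, separated);
\item for $d<s<d+1$, with no further assumption on $A$;
\item for $d<s<2d$, if $A$ is the Sierpi\'nski gasket.
\end{enumerate}
\end{theorem}

It is a consequence of the following convexity property, which requires neither self-similarity nor rectifiability.

\begin{theorem}\label{thm:convex}
Let $A$ be a compact $d$-regular set and $d<s<d+\beta(A)$. Suppose that finite sets $X_N,Y_N\subset A$ satisfy
\begin{equation}\label{eq:hyp}
\#X_N+\#Y_N=2N+o(N),\qquad E_s(X_N)+E_s(Y_N)\le 2\e_s(A,N)+o(N^{1+s/d}).
\end{equation}
Then $([X_N]-[Y_N])/N\weakto0$.
\end{theorem}

In view of Calef's example, $\nu_N$ itself need not converge on a general regular set. What remains true is that the distribution is determined by $N$ and respects all local symmetries of the set.

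\begin{corollary}\label{cor:iso}
Let $A$ and $s$ be as in Theorem~\ref{thm:convex}.
\begin{enumerate}
\item Any two asymptotically optimal sequences satisfy $\nu_N-\nu_N'\weakto0$.
\item Let $\nu$ be a cluster point of such a sequence, and let $\Phi$ be an isometry of a relatively open set $U\subset A$ onto another such set. Then $\nu(\Phi(F))=\nu(F)$ for every Borel set $F\subset U$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:convex} also constrains the oscillation of the energy.

\begin{corollary}\label{cor:profile}
For a separated self-similar set with equal ratios and any $s>d$, the function $\mathcal F$ in \eqref{eq:profile} is strictly convex.
\end{corollary}

Finally, the open set condition alone does not imply equidistribution, even for exact minimizers.

\begin{theorem}\label{thm:counter}
There are $M$ and $s_0>d:=\log M/\log401$ with the following property. For every $s\ge s_0$ there is a connected self-similar set $A\subset\R^{56}$ with the OSC, generated by $M$ homotheties of ratio $1/401$, such that every cluster point of the minimizers of $E_s$ with $N=8M^k+M^{k-1}$ points, $k\to\infty$, has a density with respect to $\mu$ taking only the two values
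\[
\frac{8M}{8M+1}\qquad\text{and}\qquad\frac{9M}{8M+1}.
\]
In particular, no subsequence of these minimizers is equidistributed.
\end{theorem}

We do not claim that $d+\beta(A)$ is the exact threshold for a given connected set. For example, the case of the gasket with $s\ge2d$ is left open.

\section{Proofs}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:beta}}]
By regularity, we can fix $\theta\in(0,1/8)$ such that $\mu(B(z,2\theta\ell))\le\frac12\mu(B(z,\ell/4))$ for $z\in A$ and small $\ell$. Let $Z$ be a maximal $\ell/2$-separated subset of $A$. The balls $B(z,\ell/4)$, $z\in Z$, are disjoint, and each ball $B(x,\ell)$ with $x\in A$ contains one of them. Hence \eqref{eq:mix} holds for $S=\bigcup_{z\in Z}S_z$ whenever
\[
S_z\subset A\cap B(z,2\theta\ell),\qquad \mu(S_z)\ge c\ell^d .
\]
It remains to choose the sets $S_z$.

(1) Let $m$ be the image of $\mu$ under $x\mapsto\dist(x,Z)/\ell$. By the weak-type maximal inequality on $\R$, there is $\rho\in[\theta,2\theta]$ with $m([\rho-t,\rho+t])\le Ct$ for all $t>0$. Take $S_z=A\cap B(z,\rho\ell)$. If $u_S(x)<t\ell$, then $|\dist(x,Z)/\ell-\rho|\le t$. This gives \eqref{eq:thin} with $\beta=1$.

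(2) It suffices to arrange that $\dist(S_z,A\setminus S_z)\ge c\ell$, for then $u_S\ge c\ell$. Suppose $d<1$. The numbers $|x-z|/\ell$, $x\in A\cap B(z,2\theta\ell)$, are covered by $Ct^{-d}$ intervals of length $2t$. For a small fixed $t$, these miss a subinterval of $(\theta,2\theta)$ of length at least $c$. Take $S_z=A\cap B(z,\rho\ell)$, where $\rho$ is its midpoint.

In the self-similar case, total disconnectedness provides a nonempty set $U\subset A\cap V$ that is both open and closed in $A$. Choose a piece $A_w\ni z$ with $c\ell\le\diam A_w<\theta\ell$, and put $S_z=\psi_w(U)$. By \eqref{eq:V}, the distance from $S_z$ to the rest of $A$ is at least $r_w\min\{\dist(U,A\setminus U),\dist(U,\R^p\setminus V)\}$.

(3) Take $S_z=A_w$ with $w$ as above. The pieces of one generation lie in triangles of a triangular grid that meet only at vertices. So if $u_S(x)<t\ell$, then $x$ is within $Ct\ell$ of a vertex of some $S_z$. The set of such $x$ has measure at most $C\ell^{-d}(t\ell)^d=Ct^d$.
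\end{proof}

Until the construction for Theorem~\ref{thm:counter}, $A$ is a compact $d$-regular set and $s>d$. We write $E=E_s$, $\e(n)=\e_s(A,n)$, with $\e(0)=\e(1)=0$, and
\[
\delta:=N^{-1/d}.
\]
The open $r$-neighborhood of a set $F$ is $F^r$. Positive constants $c,C$ depend only on $A$, $s$, and the order of the cuts used. We begin with a standard estimate; compare \cite[Corollary 5.4]{RV}.

\begin{lemma}\label{lem:lip}
There is $C_0\ge1$ such that $0\le\e(n+1)-\e(n)\le C_0N^{s/d}$ for $0\le n\le6N$.
\end{lemma}
\begin{proof}
Monotonicity is clear. For small $c$, the balls of radius $c\delta$ about the points of an $n$-point minimizer have total measure at most $1/2$. The $\mu$-average of the potential of the minimizer outside these balls is at most $CN\delta^{d-s}=CN^{s/d}$. Add a point at which the potential does not exceed this average.
\end{proof}

Call $X\subset A$ \emph{sparse} if $\#X\le3N$ and the distances between its points are at least $C_0^{-1/s}\delta$. To \emph{thin} a set with at most $3N$ points means to delete, one at a time and for as long as possible, a point whose removal lowers the energy by more than $2C_0N^{s/d}$. The result is sparse. By Lemma~\ref{lem:lip}, nothing can be deleted from a minimizer, so minimizers with at most $3N$ points are sparse. Placing disjoint balls around the points of a sparse set $X$, we obtain
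\begin{equation}\label{eq:count}
\#(X\cap F)\le CN\mu(F^\delta),\qquad
\sum_{y\in X,\ |x-y|\ge r}|x-y|^{-s}\le CNr^{d-s}
\end{equation}
for $F\subset A$, $x\in A$, and $r\ge\delta$. We also fix a sequence $\rho_N\to0$ with $N^2\rho_N^{-s}=o(N^{1+s/d})$; this is possible because $s>d$.

The next lemma says that $\e$ is convex up to a negligible error.

\begin{lemma}\label{lem:convex}
Uniformly in $m,n\le3N$,
\[
\e(m)+\e(n)\ge2\e(N)-C_0|2N-m-n|N^{s/d}-o(N^{1+s/d}).
\]
\end{lemma}
\begin{proof}
Since $\mu$ has no atoms, Fubini's theorem gives a unit vector $v$ such that $\{(x,y):x\cdot v=y\cdot v\}$ is $\mu\times\mu$-null. Then the image of $\mu$ under $x\mapsto x\cdot v$ has no atoms. By \eqref{eq:count}, slabs orthogonal to $v$ of width $2\rho_N$ contain $o(N)$ points of any sparse set, uniformly in their position.

Let $X,Y$ be minimizers with $m$ and $n$ points. For $a\in\R$ put
\[
X'=(X\cap\{x\cdot v<a-\rho_N\})\cup(Y\cap\{x\cdot v>a+\rho_N\}),
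\]
and define $Y'$ with the roles of $X$ and $Y$ reversed. As $a$ increases, $\#X'$ goes from $n$ to $m$ in jumps of size $o(N)$. Also $\#X'+\#Y'=m+n-o(N)$. So for some $a$ both sets have $(m+n)/2+o(N)$ points. Since
\[
E(X')+E(Y')\le\e(m)+\e(n)+CN^2\rho_N^{-s},
\]
the claim follows from Lemma~\ref{lem:lip}.
\end{proof}

\begin{lemma}\label{lem:thin}
If \eqref{eq:hyp} holds, then thinning deletes only $o(N)$ points from $X_N$ and $Y_N$. Every cluster point $\nu$ of an asymptotically optimal sequence satisfies $\nu\le C\mu$.
\end{lemma}
\begin{proof}
If $j$ points are deleted in total, Lemma~\ref{lem:convex} and \eqref{eq:hyp} give
\[
2\e(N)-C_0jN^{s/d}\le2\e(N)-2C_0jN^{s/d}+o(N^{1+s/d}).
\]
Thus $j=o(N)$. For the second statement take $X_N=Y_N=\omega_N$, thin these sets, and use \eqref{eq:count}.
\end{proof}

The difference of two configurations may oscillate on any given scale. However, it cannot do so on all scales, and the usual energy-increment argument finds a scale on which it is nearly locally constant.

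\begin{lemma}\label{lem:scale}
Given $K,T_0\ge1$ and $\eta>0$, there is $T_1$ with the following property. Let $N$ be large, let $X,Y$ be sparse, and put $\tau=([X]-[Y])/N$. Then there are $\ell\in[T_0\delta,T_1\delta]$ and a Borel function $g$ with $|g|\le C$ such that:
\begin{enumerate}
\item $\left|\int h\,d\tau-\int hg\,d\mu\right|\le CT_1\delta\Lip(h)$ for every Lipschitz function $h$ on $A$;
\item if $\kappa:A\times A\to[0,K]$ is $K/\ell$-Lipschitz in each variable and vanishes for $|x-y|\ge K\ell$, then
\[
\left|\iint\kappa\,d\tau\,d\tau-\iint\kappa(x,y)g(x)^2\,d\mu(x)\,d\mu(y)\right|\le\eta\ell^d .
\]
\end{enumerate}
The constant $C$ does not depend on $K$, $T_0$, or $\eta$.
\end{lemma}
\begin{proof}
Spread the mass $\pm1/N$ of each point $x$ of $X$ and $Y$ over $B(x,\delta)$, proportionally to $\mu$. This turns $\tau$ into a measure $f\mu$, and $|f|\le C$ by sparseness.

Let $J$ and $T\ge T_0$ be large integers, and let $a_j=T^{2j}\delta$, $0\le j\le J$. Consider the nested grids of half-open cubes with sides $a_j$ and a common vertex. If the vertex is uniformly distributed in $[0,a_J]^p$, then a given point lies within $Ka_j/T$ of a face of the $j$-th grid with probability at most $2pK/T$. We can therefore fix the vertex so that, for every $j=1,\dots,J$, the set of such points has $\mu$-measure at most $2pKJ/T$.

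Let $f_j$ be the conditional expectation of $f$ with respect to $\mu$ and the $j$-th grid. Passing from $\tau$ to $f_j\mu$ moves mass by at most $Ca_j$. Hence, for a Lipschitz function $h$ vanishing outside $F\subset A$,
\begin{equation}\label{eq:move}
\left|\int h\,d\tau-\int hf_j\,d\mu\right|\le C\Lip(h)\,a_j\,\mu(F^{Ca_j}).
\end{equation}
The differences $f_j-f_{j+1}$ are orthogonal in $L^2(\mu)$, so $\|f_j-f_{j+1}\|_2^2\le C/J$ for some $j<J$. Put
\[
\ell=Ta_j=a_{j+1}/T,\qquad g=f_{j+1},\qquad T_1=T^{2J}.
\]
Then (1) follows from \eqref{eq:move}.

For (2) we make three replacements in $\iint\kappa\,d\tau\,d\tau$. Replacing $\tau$ by $f_j\mu$ in both variables costs at most $C_K\ell^d/T$, by \eqref{eq:move}. Replacing $f_j$ by $g$ costs at most $C_K\ell^dJ^{-1/2}$. Finally, $g(y)=g(x)$ for $|x-y|<K\ell$, unless $x$ is within $K\ell$ of a face of the $(j+1)$-th grid. So replacing $g(x)g(y)$ by $g(x)^2$ costs at most $C_K\ell^dJ/T$. It remains to choose $J$ large and then $T$ large.
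\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:convex}}]
Fix $\beta>s-d$ such that $A$ has cuts of order $\beta$. By Lemma~\ref{lem:thin}, we may assume that $X=X_N$ and $Y=Y_N$ are sparse. Put $\tau=([X]-[Y])/N$. If the conclusion fails, there are $\eps>0$ and a Lipschitz function $h$ with $|h|\le1$ such that $|\int h\,d\tau|\ge\eps$ for infinitely many $N$. We consider only these $N$.

We will choose small numbers $t,\eta\in(0,1/4)$ depending on $\eps$, then $K=K(t)$, and then a large $T_0\ge1/t$. Let $\ell$ and $g$ be given by Lemma~\ref{lem:scale}. For large $N$, part (1) of that lemma gives $\|g\|_2\ge\eps/2$. Let $S$ satisfy \eqref{eq:mix} and \eqref{eq:thin} at the scale $\ell$, and write $u=u_S$. Since $u$ is $1$-Lipschitz, \eqref{eq:count} gives
\begin{equation}\label{eq:layer}
\#\{x\in X\cup Y:u(x)<r\}\le CN(r/\ell)^\beta,\qquad r\ge\delta .
\end{equation}

\emph{The exchange.} Delete the points with $u<\delta$ from $X$ and $Y$. Call the remaining sets $X^\circ,Y^\circ$, and put $\tau^\circ=([X^\circ]-[Y^\circ])/N$. Define
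\[
X'=(X^\circ\cap S)\cup(Y^\circ\setminus S),\qquad Y'=(Y^\circ\cap S)\cup(X^\circ\setminus S).
\]
Let $\Omega\subset A\times A$ consist of the pairs with exactly one entry in $S$. The exchange affects only the interactions across the cut, and expanding these gives
\begin{equation}\label{eq:exchange}
E(X')+E(Y')=E(X^\circ)+E(Y^\circ)-N^2G,\qquad
G:=\iint_\Omega|x-y|^{-s}\,d\tau^\circ(x)\,d\tau^\circ(y).
\end{equation}
By \eqref{eq:layer} and Lemma~\ref{lem:convex}, the left side is at least
\[
2\e(N)-CN^{1+s/d}(\delta/\ell)^\beta-o(N^{1+s/d}).
\]
Comparing with \eqref{eq:hyp}, and using $N^{1+s/d}=N^2\delta^{d-s}$, we obtain
\begin{equation}\label{eq:Gupper}
\delta^{s-d}G\le C(\delta/\ell)^\beta+o(1).
\end{equation}

\emph{The gain.} Put $\chi(x)=\min\{1,(u(x)/(t\ell)-1)_+\}$ and
\[
\kappa(x,y)=\mathbf 1_\Omega(x,y)\,\chi(x)\chi(y)\,
\min\{1,(2-t|x-y|/\ell)_+\}\,\max\{|x-y|/\ell,t\}^{-s}.
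\]
Both $\chi\mathbf 1_S$ and $\chi\mathbf 1_{A\setminus S}$ are $(t\ell)^{-1}$-Lipschitz on $A$. So $\kappa$ satisfies the assumptions of Lemma~\ref{lem:scale}(2) with some $K=K(t)$. Since $t\ell\ge\delta$, it vanishes when either argument is a deleted point.

On $\Omega$ we have $0\le\ell^{-s}\kappa\le|x-y|^{-s}$. The second inequality is an equality unless $u(x)<2t\ell$, or $u(y)<2t\ell$, or $|x-y|>\ell/t$. By \eqref{eq:count}, the pairs with $|x-y|>\ell/t$ contribute at most $C(\ell/t)^{d-s}$ in absolute value to $G$. For $(x,y)\in\Omega$ we have $|x-y|\ge u(x)$. Hence, by \eqref{eq:count} and \eqref{eq:layer}, the pairs with $r\le u(x)<2r$, where $r\ge\delta$, contribute at most $C(r/\ell)^\beta r^{d-s}$. We sum this over $r=2^j\delta<2t\ell$, using $\beta>s-d$, and treat $u(y)$ in the same way. The result is
\[
\left|G-\ell^{-s}\iint\kappa\,d\tau\,d\tau\right|\le C\ell^{d-s}\big(t^{\beta-(s-d)}+t^{s-d}\big).
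\]

Next, $\kappa\ge1$ on the pairs in $\Omega$ with $|x-y|<\ell$ and $u(x),u(y)\ge2t\ell$. By \eqref{eq:mix} and \eqref{eq:thin},
\[
\iint\kappa(x,y)g(x)^2\,d\mu(x)\,d\mu(y)\ge c\ell^d\|g\|_2^2-C\ell^dt^\beta .
\]
Together with Lemma~\ref{lem:scale}(2), these estimates yield
\[
G\ge\ell^{d-s}\big(c\eps^2-Ct^\beta-Ct^{\beta-(s-d)}-Ct^{s-d}-\eta\big).
\]
Choose $t$ and $\eta$ so that the bracket is at least $c_1:=c\eps^2/2$. Then \eqref{eq:Gupper} gives
\[
c_1\le C(\delta/\ell)^{\beta-(s-d)}+o(1)(\ell/\delta)^{s-d}\le CT_0^{-(\beta-(s-d))}+o(1)\,T_1^{s-d}.
\]
For $T_0$ large, this is impossible as $N\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:iso}}]
Part (1) is a special case of Theorem~\ref{thm:convex}. For (2), pass to a subsequence with $\nu_N\weakto\nu$, and thin the sets $\omega_N$ to obtain sparse sets $X_N$.

Let $z\in U$ with $\Phi(z)\ne z$. Choose $r>0$ so small that $B=A\cap B(z,r)\subset U$ and $B'=A\cap B(\Phi(z),r)\subset\Phi(U)$ are disjoint, and such that both bounding spheres are $\mu$-null. Then $\Phi(B)=B'$. By \eqref{eq:count}, only $o(N)$ points of $X_N$ lie within $\rho_N$ of these spheres. Delete them, apply $\Phi$ to the remaining points in $B$, and apply $\Phi^{-1}$ to those in $B'$. The resulting set $Y_N$ satisfies
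\[
E(Y_N)\le E(X_N)+N^2\rho_N^{-s},
\]
so \eqref{eq:hyp} holds. Therefore $[Y_N]/N\weakto\nu$.

Testing against continuous functions with compact support in $B'$ shows that $\nu(\Phi(F))=\nu(F)$ for Borel sets $F\subset B$. Countably many such sets $B$ cover the points of $U$ not fixed by $\Phi$. For sets of fixed points the claim is trivial.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:equi}}]
Let $\nu$ be a cluster point. By Lemma~\ref{lem:thin}, $\nu=\varphi\mu$ with $\varphi$ bounded. Suppose that the word $w'$ is a permutation of $w$. Then $r_w=r_{w'}$, so by \eqref{eq:V} the map $\psi_{w'}\circ\psi_w^{-1}$ is an isometry of $A\cap\psi_w(V)$ onto $A\cap\psi_{w'}(V)$. Corollary~\ref{cor:iso} and \eqref{eq:V} give $\nu(A_w)=\nu(A_{w'})$.

The conditional expectation of $\varphi\circ\pi$, given that the code begins with $w$, equals $\nu(A_w)/r_w^d$. It is thus a symmetric function of the letters of $w$. By martingale convergence, $\varphi\circ\pi$ agrees almost everywhere with a function invariant under all finite permutations of the coordinates. By the Hewitt--Savage zero-one law \cite{HewSav}, such a function of independent, identically distributed variables is almost surely constant. Hence $\nu=\mu$. The three special cases follow from Proposition~\ref{prop:beta}.
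\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:profile}}]
The function $\mathcal F$ is continuous by Lemma~\ref{lem:lip}. Suppose that $\mathcal F(t_1)+\mathcal F(t_2)\le2\mathcal F((t_1+t_2)/2)$. Then minimizers with $\lceil t_1M^k\rceil$ and $\lceil t_2M^k\rceil$ points satisfy \eqref{eq:hyp} with $N=\lceil(t_1+t_2)M^k/2\rceil$. Testing the conclusion of Theorem~\ref{thm:convex} against the constant $1$ gives $t_1=t_2$.
\end{proof}

We turn to Theorem~\ref{thm:counter}. Its proof is a Peierls-type argument. The small pieces of our set will form a tree, and each piece will carry one of two rigid configurations, with $8$ or $9$ points. Neighboring pieces will repel each other more strongly when their configurations differ.

\medskip
\noindent\emph{The two configurations.} Let $p=56$, and index the coordinates by the ordered pairs of distinct elements of $\{1,\dots,8\}$. For $1\le a\le8$ define $\xi_a,\zeta_a\in\Z^p$ by
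\[
\begin{array}{c|ccc}
 &\text{coordinates }(a,\cdot)&\text{coordinates }(\cdot,a)&\text{all others}\\\hline
\xi_a&32&-32&0\\
\zeta_a&37&-23&-5
\end{array}
\]
and let $\zeta_9=(16,\dots,16)$. Put $\Xi_0=\{\xi_1,\dots,\xi_8\}$ and $\Xi_1=\{\zeta_1,\dots,\zeta_9\}$, and call these $17$ points \emph{tips}. All tips have squared length $R^2=14336$. For $a\ne a'$,
\begin{equation}\label{eq:gram}
\xi_a\cdot\xi_{a'}=-\frac{R^2}7,\qquad
\zeta_a\cdot\zeta_{a'}=-\frac{R^2}8,\qquad
\xi_a\cdot\zeta_{a'}\in\{-1920,0\},\qquad
\xi_a\cdot\zeta_a=13440 .
\end{equation}
Put $L_m=R\sqrt{2m/(m-1)}$. Then $\Xi_0$ and $\Xi_1$ are regular simplices with edges $L_8$ and $L_9$, and $L_8^2=32768$.

For tips $x,y$ and $v\in\Z^p\setminus\{0\}$ we have the following estimates:
\begin{enumerate}
\item[(a)] $|x-y+200v|^2\ge\max\{38192,\ 12400|v|^2\}$;
\item[(b)] $|x-y+200v|^2\ge41072$, unless $|v|=1$ and either $x=y$ or $\{x,y\}=\{\xi_a,\zeta_a\}$ for some $a$;
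\item[(c)] if $|v|=1$, then $|\xi_a-\zeta_a+200v|^2\le39792$ for some $a$.
\end{enumerate}
Indeed, $|v|_1\le|v|^2$ implies
\[
|x-y+200v|^2\ge|x-y|^2+(40000-400|x-y|_\infty)|v|^2 .
\]
Now $|\xi_a-\zeta_a|^2=1792$ and $|\xi_a-\zeta_a|_\infty=9$, while all other pairs of distinct tips satisfy $|x-y|^2\ge2R^2$ and $|x-y|_\infty\le69$. This proves (a) and (b). For (c), note that in each coordinate some $\xi_a-\zeta_a$ equals $5$ and another equals $-5$.

\medskip
\noindent\emph{The set.} Join the origin by coordinatewise monotone lattice paths to each tip and to each of the points $\pm100e_i$. Take a spanning tree of the union of these paths. Let $D\subset\Z^p$ consist of the points $2v$, where $v$ is a vertex of this tree, and $v+v'$, where $vv'$ is an edge. Put $M=\#D$. Then:
\begin{itemize}
\item the nearest-neighbor graph on $D$ is a tree, by a parity check;
\item $|z|_\infty\le200$ on $D$, with equality exactly at the points $\pm200e_i$;
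\item $D/2$ contains the tips, and its other points have length less than $R$.
\end{itemize}
Let $b=401$, and let $A_0$ be the self-similar set generated by
\[
\psi_z(x)=(x+200z)/b,\qquad z\in D.
\]
The OSC holds with $V=(-100,100)^p$. The map $\psi_z$ is a homothety with center $z/2$, so $A_0$ contains $D/2$ and lies in its convex hull. Since $\psi_z(100e_i)=\psi_{z+e_i}(-100e_i)$, the intersection graph of the pieces $\psi_z(A_0)$ is connected. By Hata's criterion \cite{Hata}, this implies that $A_0$ is connected.

\medskip
\noindent\emph{The norm.} Each tip has coordinates of the form $x_{(a,a')}=f(a)+g(a')$. For an index $i=(a,a')$, choose $n,n'$ so that $a,a',n,n'$ are distinct, and put
\[
\phi_i(x)=x_{(a,a')}-x_{(a,n')}-x_{(n,a')}+x_{(n,n')}.
\]
Then $\phi_i$ vanishes on the tips, and $\phi_i(e_i)=1$. For $t\in[-2/s,2/s]^p$ and large $s$, define a Euclidean norm by
\[
\|x\|^2=|x|^2+\sum_it_ix_i\phi_i(x).
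\]
It agrees with $|\cdot|$ on the span of the tips, and $\|e_i\|^2=1+t_i$. Since $\|x\|=(1+O(1/s))|x|$, we have $c|x|^{-s}\le\|x\|^{-s}\le C|x|^{-s}$.

From now on $s$ is large, and $E$ denotes the energy in the norm $\|\cdot\|$. The constants $c,C$, and those in $O(\cdot)$, are absolute. The constants $c_s,C_s$ may depend on $s$, but not on the generation $k$. We write
\[
\eps_0=E(\Xi_0)=56L_8^{-s},\qquad \eps_1=E(\Xi_1)=72L_9^{-s},\qquad W=2\cdot200^{-s}.
\]
As $s\to\infty$, we have $W=o(\eps_0)$ and $\eps_0=o(\eps_1)$.

\medskip
\noindent\emph{Blocks.} Let $D_j=\{\sum_{l<j}b^lz_l:z_l\in D\}$, so that
\[
b^kA_0=\bigcup_{z\in D_k}(A_0+200z).
\]
The \emph{blocks of level $j$} in $D_k$ are the sets $D_j+b^jw$, $w\in D_{k-j}$. Two of them are \emph{adjacent in direction $i$} if their indices $w$ differ by $\pm e_i$. The set $D_j$ lies in the cube $|z|_\infty\le(b^j-1)/2$ and meets its boundary exactly at the centers of the faces. So two blocks of the same level are joined by one nearest-neighbor edge if they are adjacent, and by none otherwise. By induction, $D_k$ is a tree.

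If $z,z'$ lie in distinct non-adjacent blocks of level $j\ge1$, then
\begin{equation}\label{eq:apart}
|z-z'|_\infty>b^{j-1}.
\end{equation}
To see this, let $w\neq w'$ be the indices of these blocks, say with $w_i'>w_i$. If \eqref{eq:apart} fails, then the indices $bw+z_{j-1}$ and $bw'+z'_{j-1}$ of the blocks of level $j-1$ containing $z$ and $z'$ differ by at most $1$ in each coordinate. This forces $z_{j-1}=200e_i=-z_{j-1}'$, and then $w'=w+e_i$, a contradiction.

For $S\subset D_k$, let $\Xi(S)$ be the configuration consisting of $\Xi_1+200z$ for $z\in S$ and of $\Xi_0+200z$ for $z\in D_k\setminus S$. It has $8M^k+\#S$ points. Put $H(S)=E(\Xi(S))$, and let $\partial S$ be the set of edges of $D_k$ with exactly one end in $S$.

\begin{lemma}\label{lem:spin}
For every large $s$ there are $t\in[-2/s,2/s]^p$ and $\lambda=\eps_1-\eps_0+O(W)$ such that, for all $k$ and all $S\subset D_k$,
\[
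c_s\,\#\partial S-C_s\le H(S)-H(\emptyset)-\lambda\,\#S\le C_s(\#\partial S+1).
\]
\end{lemma}
\begin{proof}
Let $I(z,z')$ be the total contribution to $H(S)$ of the interactions between the simplices at $z$ and $z'$. The \emph{rank} of a pair $z\ne z'$ is the least $j$ such that $z,z'$ lie in the same block or in adjacent blocks of level $j$. A \emph{unit of rank $j$} is a block of level $j\ge1$, or the union of two adjacent blocks of level $j\ge0$. Assign each pair of rank $j$ to the smallest unit of rank $j$ containing it. Thus the units of rank $0$ are the edges.

Put $\eta=41072^{-s/2}=o(W)$. At most $4M^{2j}$ pairs are assigned to a unit of rank $j$. For $j\ge1$, each of them has $I\le C\eta$, by (b). For $j\ge3$, each has $I\le C\eta b^{-s(j-2)/2}$, by (a) and \eqref{eq:apart}. So for large $s$, the total interaction assigned to a unit of rank $j\ge1$ is $O(2^{-j}\eta)$, whatever $S$ is.

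Consider the change in the interaction assigned to a unit of rank $j$ when all its simplices are switched from $\Xi_0$ to $\Xi_1$. By translation invariance it depends only on the kind of unit. Denote it by $\alpha_j$ for a block, and by $\gamma_{j,i}$ for two blocks adjacent in direction $i$. For $j\ge1$ these numbers are $O(2^{-j}\eta)$. For $j=0$, by (b), only the $9$ or $8$ pairs of corresponding vertices matter:
\[
\gamma_{0,i}=2(9-8)\|200e_i\|^{-s}+O(\eta)=W(1+t_i)^{-s/2}+O(\eta).
\]
Thus $W_i(t):=\sum_{j\ge0}\gamma_{j,i}$ is continuous in $t$, and $W_i/W=\exp(\mp1)+o(1)$ on the faces $t_i=\pm2/s$. The Poincar\'e--Miranda theorem \cite{Kul} states that a continuous map from a cube to $\R^p$ has a zero if, for each $i$, its $i$-th component has opposite signs on the two faces orthogonal to $e_i$. We can therefore fix $t$ so that
\begin{equation}\label{eq:tune}
W_i=W\qquad\text{for all }i.
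\end{equation}

Put $q=\#\partial S+1$. Units are connected, so a unit that meets both $S$ and its complement contains an edge of $\partial S$. An edge lies in at most $2p+1$ units of a given rank. Hence there are $O(q)$ such mixed units of each rank. Let $n_j$ be the number of blocks of level $j$ contained in $S$, and let $m_{j,i}$ be the number of pairs of such blocks adjacent in direction $i$. Both are $0$ for $j>k$. Then
\begin{equation}\label{eq:expand}
H(S)-H(\emptyset)=(\eps_1-\eps_0)\#S+\sum_{j\ge1}\alpha_jn_j+\sum_{j\ge0}\sum_i\gamma_{j,i}m_{j,i}+\sum_{zz'\in\partial S}I(z,z')+O(Wq).
\end{equation}
If $d_i$ is the number of edges of $D$ in direction $i$, then, uniformly in $j$,
\[
n_j=M^{-j}\#S+O(q),\qquad m_{j,i}-m_{j+1,i}=d_in_{j+1}+O(q),\qquad \sum_im_{0,i}=\#S+O(q).
\]
The first relation counts the points of $S$ block by block. For the second, a block of level $j+1$ contains $d_i$ pairs of blocks of level $j$ adjacent in direction $i$, and exactly one further such pair straddles any two blocks of level $j+1$ adjacent in that direction. In both counts, the mixed units account for the error. The third relation holds because $S$ is a forest with at most $q$ components.

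Put $\Gamma_{j,i}=\sum_{l>j}\gamma_{l,i}=O(2^{-j}\eta)$. Summation by parts and \eqref{eq:tune} give
\[
\sum_{j\ge0}\gamma_{j,i}m_{j,i}=Wm_{0,i}-\sum_{j\ge0}\Gamma_{j,i}(m_{j,i}-m_{j+1,i}).
\]
Substituting into \eqref{eq:expand}, we obtain
\[
H(S)-H(\emptyset)-\lambda\,\#S=\sum_{zz'\in\partial S}I(z,z')+O(Wq),
\]
where
\[
\lambda:=\eps_1-\eps_0+W+\sum_{j\ge1}M^{-j}\Big(\alpha_j-\sum_id_i\Gamma_{j-1,i}\Big).
\]
By (a) and (c), each term of the sum over $\partial S$ lies between $c\cdot39792^{-s/2}$ and $C\cdot38192^{-s/2}$. Since $W=o(39792^{-s/2})$, the lemma follows.
\end{proof}

Fix $t$ and $\lambda$ as in Lemma~\ref{lem:spin}. It remains to compare arbitrary configurations with the configurations $\Xi(S)$. The \emph{type} $\sigma$ of a finite set $Y\subset A_0$ is $1$ if $\#Y=9$, and $0$ otherwise. Call $Y$ \emph{good} if it is obtained from $\Xi_\sigma$ by moving the points a total Euclidean distance less than $1$, and let $\Delta(Y)$ be this distance. Otherwise call $Y$ \emph{bad}, and put $\Delta(Y)=1+\#Y$.

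\begin{lemma}\label{lem:cell}
For large $s$, every finite set $Y\subset A_0$ of type $\sigma$ satisfies
\[
E(Y)-\lambda\,\#Y\ge\eps_\sigma-\lambda(8+\sigma)+cL_8^{-s}\Delta(Y).
\]
\end{lemma}
\begin{proof}
Write $y\in A_0$ as a convex combination $\sum_{z\in D/2}\theta_zz$. Then
\[
R^2-\|y\|^2=\sum_z\theta_z(R^2-\|z\|^2)+\frac12\sum_{z,z'}\theta_z\theta_{z'}\|z-z'\|^2 .
\]
Let $\theta_{z^*}\ge1/M$ be the largest weight. If $z^*$ is not a tip, the first sum is at least $c$. If $z^*$ is a tip, the second sum is at least $c|y-z^*|$. In either case,
\begin{equation}\label{eq:pin}
\|y\|^2\le R^2-c\,\dist(y,\Xi_0\cup\Xi_1).
\end{equation}
Let $m=\#Y$. For $m\ge2$, the inequality $\sum_{y\ne y'}\|y-y'\|^2\le2m\sum_y\|y\|^2$ and Jensen's inequality give
\begin{equation}\label{eq:simplex}
E(Y)\ge m(m-1)\Big(\frac2{m-1}\sum_{y\in Y}\|y\|^2\Big)^{-s/2}\ge m(m-1)L_m^{-s}.
\end{equation}
If $Y$ is good, then \eqref{eq:pin} and the first inequality in \eqref{eq:simplex} yield $E(Y)\ge\eps_\sigma(1+c\Delta(Y))$, as required.

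Suppose that $Y$ is bad. Recall that $\lambda\sim72L_9^{-s}$ and $L_{10}<L_9<L_8$. If $m\le7$, then
\[
E(Y)-\lambda m\ge(\eps_0-8\lambda)+(\lambda-\eps_0),
\]
which suffices. If $m\ge10$, then \eqref{eq:simplex} gives $E(Y)-\lambda m\ge m(L_{10}^{-s}-\lambda)\ge mL_8^{-s}$, while $\eps_0-8\lambda<0$.

Finally, let $m=8+\sigma$. Suppose that $m$ points of $A_0$ have all Euclidean distances at least $L_m$. Then equality holds in $\sum|y-y'|^2\le2m\sum|y|^2\le2m^2R^2$. So the points are tips with inner products $-R^2/(m-1)$, and by \eqref{eq:gram} they form $\Xi_\sigma$. By compactness, a bad set $Y$ therefore has two points at Euclidean distance at most $(1-c)L_m$. For large $s$ this gives $E(Y)\ge2\eps_\sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:counter}}]
Choose a linear map $\Lambda$ with $|\Lambda x|=\|x\|$, and put $A=\Lambda A_0$. Conjugation by $\Lambda$ takes homotheties to homotheties, so $A$ is a connected self-similar set of the required form. Minimizers on $A$ correspond, by a linear change of variables, to minimizers of $E$ on $b^kA_0$.

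Let $\omega\subset b^kA_0$ be finite. Assign each of its points to one cell $A_0+200z$ containing it, so that $\omega$ is the disjoint union of sets $Y_z+200z$ with $Y_z\subset A_0$. Put $\Delta_z=\Delta(Y_z)$, and let $S$ be the set of those $z$ for which $Y_z$ has type $1$.

The interaction between the parts of $\omega$ assigned to $z\ne z'$ is at least
\[
I(z,z')-Cs(\Delta_z+\Delta_{z'})\max\{38192,\ 12400|z-z'|^2\}^{-s/2},
\]
where $I$ refers to $\Xi(S)$. If both sets are good, this follows from (a) and the inequality $\|v+w\|^{-s}\ge\|v\|^{-s}-s\|v\|^{-s-1}\|w\|$. If one of them is bad, the displayed quantity is nonpositive by (a). Summed over all pairs, the errors are at most $Cs\cdot38192^{-s/2}\sum_z\Delta_z$. Since $s\cdot38192^{-s/2}=o(L_8^{-s})$, Lemma~\ref{lem:cell} gives, for large $s$,
\begin{equation}\label{eq:reduce}
E(\omega)-\lambda\,\#\omega\ge H(S)-\lambda(8M^k+\#S)+cL_8^{-s}\sum_z\Delta_z .
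\end{equation}

Now let $\omega$ be a minimizer with $N=8M^k+M^{k-1}$ points, and let $S_0$ be a block of level $k-1$. Then $\#\Xi(S_0)=N$, so $E(\omega)\le H(S_0)$. Also $\#\partial S_0\le2p$. Combining \eqref{eq:reduce} with both bounds of Lemma~\ref{lem:spin}, we obtain
\[
\#\partial S+\sum_z\Delta_z\le C_s .
\]
Thus the number of bad cells, and the number of points in them, are bounded independently of $k$. Moreover, for each $l\le k$, all but at most $C_s$ of the $M^l$ blocks of level $k-l$ lie entirely in $S$ or entirely outside $S$. Each of these carries $9M^{k-l}$ or $8M^{k-l}$ points, up to an error of at most $C_s$.

Let $\nu$ be a cluster point of the minimizers on $A$. By Lemma~\ref{lem:thin}, $\nu\le C_s\mu$, so the overlaps of the pieces $A_w$ are $\nu$-null. Fix $l$ and pass to the limit along a subsequence on which the exceptional blocks correspond to the same words. We find that
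\[
\frac{\nu(A_w)}{\mu(A_w)}\in\left\{\frac{8M}{8M+1},\ \frac{9M}{8M+1}\right\}
\]
for all but at most $C_s$ words $w$ of length $l$. The exceptional pieces have total measure at most $C_sM^{-l}$. By martingale convergence, $d\nu/d\mu$ takes only these two values almost everywhere. Neither value equals $1$, so $\nu\ne\mu$.
\end{proof}

\end{document}
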